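# Tropical renormalization on a fractal: exact classical bounds and undecidable Bell nonlocality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the tropical renormalization of Bell inequalities from chains to the Sierpiński gasket and determine what it can compute in the thermodynamic limit. For rational coefficients the flow always reaches a cycle, which gives the classical bound per particle exactly. Over every other real number field, comparing this bound with zero is undecidable, and the bound can be transcendental. We then show that nonlocality itself is undecidable on the gasket. This holds for a fixed number of dichotomic inputs and for rational one- and two-body correlators that are produced by a quantum strategy with at most four qubits per party.

***Introduction*** — The classical bound of a Bell inequality with few-body correlators is the ground state energy of a classical spin system [1]. Hu and Tura [2] expressed it as the contraction of a tensor network in tropical algebra. For translationally invariant chains, they identified the bound per particle with a tropical eigenvalue. That case is now well understood. The eigenvalue is the least of finitely many cycle means, the local set of the infinite chain is a rational polytope [3], and the polytopes of finite rings have boundedly many vertices [4]. Both Refs. [2] and [4] leave fractal geometries open.

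On the square lattice, Wang and Navascués [5] proved that the exact energy per site is undecidable and that sets of marginals need not be semialgebraic. Uncomputable renormalization flows are also known there [6]. These results use tilings of the plane, and one might expect finitely ramified fractals to behave like chains instead. They have bounded treewidth, they admit exact decimation [7], and their tiling problem is decidable [8].

In this work we settle the case of the Sierpiński gasket. The expectation is right for optimizing a rational inequality (Theorem 1). It fails once the coefficients may involve an irrational algebraic number such as $\sqrt2$ (Theorem 2). It also fails for deciding whether given quantum correlations are nonlocal (Theorem 3). Membership in the *quantum* set is known to be undecidable in a fixed bipartite scenario [9]. In Theorem 3 the correlations are known to be quantum, and what cannot be decided is whether they have a local hidden variable model (LHVM).

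The main idea is to let the renormalization flow run a computation, with length scale playing the role of time. Each branching of the computation changes the classical bound. We cancel these changes exactly, so that the bound records only whether the computation halts.

***Preliminaries*** — Let $G_0$ be a triangle with corners $1,2,3$. The gasket $G_{n+1}$ consists of three copies $C_1,C_2,C_3$ of $G_n$, with corner $j$ of $C_i$ glued to corner $i$ of $C_j$ for $i\ne j$. Corner $i$ of $C_i$ becomes corner $i$ of $G_{n+1}$.

The copies of $G_k$ in this decomposition are *cells of level $k$*. The child $C_i$ of a cell has *index* $i$, and *triangle* always means a cell of level 0. Except for the three outer corners, each vertex is corner $i$ of one triangle and corner $j\neq i$ of another. We call $\{i,j\}$ its *type*.

Every vertex hosts a party with $m$ observables $A_x=\pm1$. Writing $t_i$ for corner $i$ of triangle $t$, we collect the averages

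$$
3^{-n}\sum_t\langle A_x^{(t_i)}\rangle,\qquad 3^{-n}\sum_t\langle A_x^{(t_i)}A_y^{(t_j)}\rangle\quad(i<j)
$$

in a vector $\mathbf p\in\mathbb R^{3m+3m^2}$. A homogeneous nearest-neighbor Bell expression is $3^n(\alpha_0+\boldsymbol\alpha\cdot\mathbf p)$.

Let $S$ be the set of deterministic strategies of one party. Every triangle contributes the same tensor $T:S^3\to\mathbb R$. The classical bound and its density are

$$
\beta_n=\min_{\mathbf s}\sum_tT(s_{t_1},s_{t_2},s_{t_3}),\qquad \lambda=\lim_{n\to\infty}3^{-n}\beta_n .
$$

There are $(3^{n+1}+3)/2$ parties, so the bound per particle is $2\lambda/3$. We use the same notation for any tensor on any finite set $S$ of *labels*. As usual, $x\oplus y=\min(x,y)$ and $x\odot y=x+y$. We write $\operatorname{osc}$ for the largest finite entry of an array minus the smallest.

***Tropical renormalization on the gasket*** — Let $T_n(a,b,c)$ be the optimum on $G_n$ with the three corner labels fixed. Then $T_0=T$ and

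$$
T_{n+1}(a,b,c)=\bigoplus_{x,y,z\in S}T_n(a,x,z)\odot T_n(x,b,y)\odot T_n(z,y,c).\tag{1}
$$

This map is cubic, so the spectral theory of tropical matrices does not apply. The following replaces it.

**Theorem 1.** *Let $W=\operatorname{osc}T$. The limit $\lambda$ exists, and*

$$
0\le 3^n\lambda-\beta_n\le 3W/2 .\tag{2}
$$

*If $T$ is rational, there are $k\geq 0$ and $\sigma\ge1$ such that $T_{k+\sigma}-T_k$ is a constant tensor. For any such pair,*

$$
\lambda=\frac{\beta_{k+\sigma}-\beta_k}{3^{k+\sigma}-3^k}.\tag{3}
$$

*Given the table of a rational $T$, deciding whether $\lambda=0$ is PSPACE-complete.*

*Proof.* An outer corner lies in a single triangle, so changing its label costs at most $W$. Hence the entries of $U_n=T_n-\beta_n$ lie in $[0,3W]$. Gluing three optimal assignments requires at most three such changes, so $3\beta_n\le\beta_{n+1}\le3\beta_n+3W$. Therefore $\lambda$ exists and

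$$
3^n\lambda-\beta_n=\sum_{i\ge0}3^{-i-1}(\beta_{n+i+1}-3\beta_{n+i}),
$$

which gives (2).

By (1), $U_n$ determines both $U_{n+1}$ and $\beta_{n+1}-3\beta_n$. It thus determines $3^n\lambda-\beta_n$. After clearing denominators, $U_n$ ranges over a finite set of integer tensors, so it repeats. This gives (3).

By (2), $\lambda=0$ exactly when $-3W/2\le\beta_n\le0$ for all $n$. For integer $T$, at most $(5W+1)^{|S|^3}$ tensors $T_n$ are compatible with this condition. It suffices to iterate (1) that many times, stopping if the condition fails, and this takes polynomial space. Hardness is proved after Lemma 2. ∎

By (2), the support functions of the local polytopes of the $G_n$ converge uniformly on bounded sets. The polytopes therefore converge, in Hausdorff distance, to the *local set*

$$
\mathcal L_m=\{\mathbf p:\ \alpha_0+\boldsymbol\alpha\cdot\mathbf p\ge\lambda(\alpha_0,\boldsymbol\alpha)\ \text{ for all }\alpha_0,\boldsymbol\alpha\}.
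$$

A small example shows how $\mathcal L_m$ differs from its counterpart on a chain. Call the side of a cell opposite to corner $i$ its *side $i$*, and say that its edges have *direction* $i$. The *wire* of a cell of index $i$ is its side $i$. The wires and the three outer sides partition the edges. At a vertex of type $\{i,j\}$, wires of directions $i$ and $j$ end, while a line of the third direction passes through.

Now place on each triangle the term

$$
1-A^{(t_2)}A^{(t_3)}+\eta A^{(t_2)}-\tfrac12A^{(t_1)},\qquad\eta\ge0 .
$$

The lines of direction 1 decouple. Among them are $3^{n-k-1}$ wires of length $2^k$ for each $k<n$. On such a wire the two constant assignments cost $\pm(2^k\eta-1)$, and any other costs at least $2-2^k\eta-1$. The outer boundary contributes $O(2^n)$, so

$$
\lambda(\eta)=-\sum_{k\ge0}3^{-k-1}\,|2^k\eta-1| .
$$

This function has infinitely many kinks. Hence $\mathcal L_m$ is not a polytope, or even semialgebraic, for any $m\ge1$.

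***From tensors to two-body correlators*** — Restricting to dichotomic two-body correlators loses no generality. We write outcomes as bits.

Suppose that some bits are attached to each vertex and to each triangle. Let $\Pi_0$ be an integer quadratic polynomial in the bits of a triangle and its corners, nonnegative on all bit values. Give each party one input for each of its own vertex bits, and two further *banks* of inputs. For $i=1,2$, bank $i$ of party $t_i$ is meant to hold a copy of all bits of $t$ and of its corners. No party is corner $i$ of two triangles, so these roles never conflict.

Evaluate each product in $\Pi_0$ with one factor from each of the two banks, and each linear term from the first. Then count the disagreements between the two banks, and between each corner's own bits and their copies in one of these banks held by a different party. A disagreement is a two-body term $b+b'-2bb'$. Add this count with an integer weight larger than the sum of the absolute coefficients of $\Pi_0$.

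The result is a nearest-neighbor Bell term $\Pi$, which we call the *Bell form* of $\Pi_0$. On deterministic strategies it is a nonnegative integer. It vanishes exactly when all copies agree and $\Pi_0=0$.

**Lemma 1.** *For every $T:S^3\to\mathbb R$ one can construct a dichotomic Bell expression with the same $\beta_n$ for all $n$. Its number of inputs depends only on $|S|$, and its coefficients lie in the field generated by the entries of $T$.*

*Proof.* Use vertex bits $a_s$ for $s\in S$, triangle bits $b_{\mathbf s}$ for $\mathbf s\in S^3$, and

$$
\Pi_0=\Big(\sum_{\mathbf s}b_{\mathbf s}-1\Big)^2+\sum_{i,s}\Big(a_s^{(t_i)}-\sum_{\mathbf s:\,s_i=s}b_{\mathbf s}\Big)^2 .
$$

Take the term $\sum_{\mathbf s}T(\mathbf s)b_{\mathbf s}+M\Pi$, with $b_{\mathbf s}$ read from the first bank and an integer $M\ge2\sum_{\mathbf s}|T(\mathbf s)|$. Every labeling can be encoded at its original cost.

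Conversely, give a party the label $s$ if its own bits are the indicator of $s$, and an arbitrary label otherwise. A triangle with $\Pi=0$ pays the value of $T$ on these labels. Any other triangle pays at least $\max T$. ∎

***Programming the flow*** — A *branching system* consists of a finite set $Q$ of states, a set of rules $q\to q_1q_2q_3$ with *head* $q$, and a vector $V_0:Q\to\mathbb R\cup\{\infty\}$. It defines the tropical recursion

$$
V_{k+1}(q)=\bigoplus_{q\to q_1q_2q_3}V_k(q_1)\odot V_k(q_2)\odot V_k(q_3).
$$

A state is *live* at level $k$ if $V_k(q)<\infty$. Let $Q_0$ be the set of states live at level 0.

A *derivation* on $G_n$ assigns states to cells so that triangles receive states in $Q_0$ and every other cell forms a rule with its children. Thus $\min V_n$ is the least total of $V_0$ over the triangles of a derivation. If every level has a live state, then $3^{-k}\min V_k$ is nondecreasing and bounded, and we call its limit $\Lambda$.

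The map (1) has no adjustable rules, so they must be stored in the initial tensor. We do this with signals along the wires, in the spirit of Mozes's matching rules for substitution tilings [10]. We also need to bound what can be gained by breaking the rules.

**Lemma 2.** *From the rules and $Q_0$ one can construct, in polynomial time, a label set $S$ and a map $f:S^3\to Q_0\cup\{\bot\}$ with the following properties. In a labeling, write $f(t)$ for the value on the corners of $t$, and call $t$ a defect if $f(t)=\bot$.*

*(i) For every derivation on $G_n$ there is a labeling in which $f(t)$ is the state of $t$ for all but $O(2^n)$ triangles.*

*(ii) Consider a labeling of $G_n$ with $N$ defects, and let $k<n$. If no state is live at level $k$, then $4N+3\ge3^{n-k}$. Otherwise*

$$
\sum_{t:\,f(t)\ne\bot}V_0(f(t))\ \ge\ 3^{n-k}\min V_k-(4N+3)B_k,\tag{4}
$$

*where $B_k=2\max_{Q_0}|V_0|+3\sum_{k'<k}\operatorname{osc}V_{k'}$.*

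*Proof.* First move the finite entries of $V_0$ to new copies of the states in $Q_0$, called *leaf states*. For every rule with right side in $Q_0^3$, add the version whose right side uses the copies. This changes no finite entry of $V_k$ for $k\ge1$, and leaf states head no rule.

An *edge symbol* is a triple $(R,h,b)$, consisting of a rule $R=(q\to q_1q_2q_3)$, an index $h\in\{1,2,3\}$ and a bit $b$. The *state* of an edge of direction $i$ with this symbol is $q_i$.

A label consists of a type $\{i,j\}$ and symbols for the four edges at a vertex of that type. With $l$ the third index, we require:

- **(a)** The edges of directions $i$ and $j$ have the same pair $(R,h)$. The two edges of direction $l$ have the same pair $(R',h')$, and their state is not a leaf.
- **(b)** If $h=l$, the head of $R$ is the state of the edges of direction $l$. If $h\ne l$, these two edges have the same bit.
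- **(c)** Unless its state is a leaf, the edge of direction $i$ has bit 1 if $j>l$ and bit 0 if $j<l$. The same holds with $i$ and $j$ exchanged.

Set $f(t)=q$ if the label at each corner $i$ has $i$ in its type, the two ends of each edge give it the same symbol, and exactly one edge has a leaf state, namely the copy of $q$. Otherwise set $f(t)=\bot$.

For (i), let the wires of the three children of a cell carry the rule and the index of that cell. For the whole gasket, use any index. On each wire of length greater than one, let the bit take the end values in (c) and switch at the midpoint. Then (a)–(c) hold away from the outer sides. A triangle that does not touch those sides has a leaf state on its own wire and on no other edge. This proves (i).

For (ii), call a cell *clean* if it contains no outer corner and shares no vertex with a defect. Subcells of clean cells are clean. In a clean cell all types are correct and all edge symbols are well defined. Let $q(C)$ be the state of the wire of a clean cell $C$. For a clean triangle this is the leaf state given by $f$, because (a) makes the other two edges non-leaf.

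Let $C$ be clean, of index $l$ and level at least 1. By (a), the wires of its children carry one pair $(R,h)$. We show by induction on the level that $h=l$ and that $R$ has head $q(C)$.

The wire of $C$ has an interior vertex, so its state is not a leaf. By (c) its bit changes somewhere, and by (b) the wires ending at that vertex carry the index $l$. The vertex is the midpoint of side $l$ of a subcell $C'\subseteq C$ whose side $l$ lies along the wire. If $C'\ne C$, then $C'$ has index different from $l$, which contradicts the induction hypothesis. So $C'=C$, and (b) gives the claim. Consequently $q(C)\to q(C_1)q(C_2)q(C_3)$ is a rule, and $q(C)$ is live at the level of $C$.

A triangle meets at most four cells of any level, so each level has at most $4N+3$ unclean cells. This proves the first assertion of (ii).

For the second, assign arbitrary live states to the unclean cells of levels up to $k$. On each unclean triangle, using the assigned state changes the left side of (4) by at most $2\max_{Q_0}|V_0|$. For a cell $C$ of level $1\le k'\le k$, the quantity

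$$
\sum_iV_{k'-1}(q(C_i))-V_{k'}(q(C))
$$

is nonnegative if $C$ is clean, and at least $-3\operatorname{osc}V_{k'-1}$ otherwise. Its sum over all these cells telescopes and gives (4). ∎

We can now finish Theorem 1, using the reduction familiar from one-letter alternating automata [11]. Write a linearly bounded Turing machine as a cellular automaton on a ring, with local update $F$. Take states $(i,a)$, where $i$ is a position and $a$ a non-halting symbol, and all rules

$$
(i,F(a,b,c))\to(i-1,a)(i,b)(i+1,c)
$$

among these states. Let $V_0$ be zero on the initial configuration and infinite elsewhere.

The live states follow the computation. If it halts, one position loses its live state, and this gap spreads until none is left. Let $T$ be the indicator of defects. By Lemma 2, $\lambda=0$ exactly when the machine never halts, which is a PSPACE-hard question.

***Irrational coefficients*** — The finiteness argument of Theorem 1 needs commensurate entries. No other algorithm can remove this assumption.

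**Theorem 2.** *Let $\mathbb K\neq\mathbb Q$ be a real number field. There is a fixed $m$ for which it is undecidable whether a Bell expression with $m$ dichotomic inputs and coefficients in $\mathbb K$ has $\lambda\ge0$. Moreover, some such expression has transcendental $\lambda$.*

Simulating machines by piecewise linear maps is classical [12]. Here the map must be a homogeneous tropical polynomial, and we must know its growth rate $\Lambda$ exactly. We give the construction in a form that also serves for Theorem 3.

*Parameters.* Let $\theta$ be either 1 or an algebraic integer in $(0,1/3)$, and let $d$ be its degree. For $z\in\mathbb Z[\theta]$, let $\|z\|$ be the sum of its absolute coordinates in the basis $1,\theta,\dots,\theta^{d-1}$. Fix $\Gamma\ge1$ with $\|\theta z\|\le\Gamma\|z\|$ for all $z$, and an integer $r\ge2$ with $3^{r(r-1)}>\Gamma^{r+1}$. For a large integer $s$, put

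$$
g=3^{rs},\qquad\gamma=g\theta^{-s}\ge9,\qquad\rho=(3\theta)^{rs},\qquad D=g^{r+1}.
$$

Then $D/\rho=\gamma^r$. The three numbers

$$
\rho=g\theta^{rs},\qquad\rho\gamma=g^2\theta^{(r-1)s},\qquad\rho/\gamma=\theta^{(r+1)s}\tag{5}
$$

lie in $\mathbb Z[\theta]$. Their norms are at most $g^2\Gamma^{(r+1)s}$, which is $o(D)$ as $s\to\infty$.

*Timer machines.* Consider a machine with finitely many modes and five registers $x,x_1,z_1,x_2,z_2$. We call $x$ the *timer*. In one step, the current mode $\mu$ replaces each register by a prescribed register times $1$, $\gamma$ or $1/\gamma$. It also makes a prescribed *payment* $\pi_\mu\in\{0,\pm1,2z_1,2z_2\}$.

Some modes are *waiting* modes. They multiply $x$ by $\gamma$, and their successor depends on whether the timer *fires*, meaning $\gamma x\ge3/4$. Every other mode has a fixed successor. We only use runs in which all registers stay in $[0,2]$, and $\gamma x\notin(1/4,3/4)$ in waiting modes. The *cost* of step $\tau=0,1,\dots$ is

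$$
c_\tau=\begin{cases}\pi_\mu+2-4\gamma x&\text{if the timer fires},\\ \pi_\mu&\text{otherwise.}\end{cases}
$$

**Lemma 3.** *For a fixed timer machine and large enough $s$, there is a branching system whose rules and set $Q_0$ do not depend on the initial register values, and for which*

$$
\Lambda=\sum_{\tau\ge0}\gamma^{-r(\tau+1)}c_\tau .\tag{6}
$$

*If $\theta<1/3$, then $B_k$ is bounded uniformly in $k$ and in the initial values.*

*Proof.* Let $\mathbf w$ list the constant 1, the indicators $e_\mu$ of the modes, and the registers. Let $\mathbf w^{\mu,b}$ be the next vector, assuming that the mode is $\mu$ and that the timer fires ($b=1$) or does not ($b=0$). We allow $b=1$ only for waiting modes. Each $\mathbf w^{\mu,b}$ is linear in $\mathbf w$.

Let $\mathbf w'$ be the true next vector and $c$ the cost of the step. For every coordinate $a$ and every $|\omega|\le1$,

$$
\min_{\mu,b}\Big\{\omega w_a^{\mu,b}+\pi_\mu+b(2-4\gamma x)+22\gamma(1-e_\mu)\Big\}=\omega w'_a+c.\tag{7}
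$$

Indeed, the first three terms total at most $2\gamma+4+8\gamma\le11\gamma$ in absolute value, so the true mode attains the minimum. In that mode, changing $b$ changes the first term by at most 1, since it affects only the indicators. Meanwhile $2-4\gamma x\le-1$ if the timer fires, and $2-4\gamma x\ge1$ if it does not. So the true $b$ attains the minimum too.

Take states $(\omega,a)$ with $\omega\in\{0,\pm1,\pm\theta,\dots,\pm\theta^{d-1}\}$. Multiply any of the linear forms in (7) by $\rho$, and expand its coefficients in the basis of $\mathbb Z[\theta]$. By (5), it becomes a sum of $o(D)$ terms $\omega'w_{a'}$, with repetitions. Fix $s$ so that there are always at most $D$ terms, and pad to exactly $D$ using $\omega'=0$. Each form now defines a rule with head $(\omega,a)$ and $D$ children.

Write $D=3^H$. Expand each rule into a ternary tree of depth $H$ with fresh intermediate states. Let $V_0(\omega,a)=\omega w_a(0)$, and let $V_0=\infty$ on intermediate states. By (7) and induction,

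$$
V_{H\tau}(\omega,a)=o_\tau+\rho^\tau\omega w_a(\tau),\qquad o_0=0,\qquad o_{\tau+1}=Do_\tau+\rho^{\tau+1}c_\tau .
$$

Dividing by $D^\tau$ and letting $\tau\to\infty$ gives (6).

For $0\le i<H$, each finite entry of $V_{H\tau+i}$ is a sum of $3^i$ entries of $V_{H\tau}$. Hence $\operatorname{osc}V_{H\tau+i}\le4D\rho^\tau$. If $\theta<1/3$, then $\rho<1$ and $B_k\le4+12HD/(1-\rho)$. ∎

*Cancelling the cost of branching.* There is a fixed two-counter machine, with increments, decrements and zero tests, whose halting on input $(\nu,0)$ is equivalent to the halting problem [13]. We store the value $n_i$ of counter $i$ as

$$
x_i=\gamma^{-(n_i+1)},\qquad z_i=x_i^r .
$$

An increment, or a decrement of a nonzero counter, takes $r$ steps and costs nothing.

To test counter $i$ at step $\tau$, copy $x_i$ into the timer, pay $2z_i$, and wait until the timer fires. It fires at step $\tau+n_i+1$, with $\gamma x=1$ and cost $-2$. Two waiting modes suffice to record whether it fired at once, that is, whether $n_i=0$. The test contributes to (6) the amount

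$$
2z_i\,\gamma^{-r(\tau+1)}-2\gamma^{-r(\tau+n_i+2)}=0 .
$$

The input is also read through the timer. Start with zero counters in a cycle of $r+1$ waiting modes. The first leaves the counters unchanged, and the others together increment counter 1. Firing starts the counter machine. Put

$$
\xi=\gamma^{-(r+1)\nu-1}.
$$

For any initial timer value $x\in[3\xi/4,5\xi/4]$, firing occurs at step $(r+1)\nu$, when counter 1 equals $\nu$, and costs $2-4x/\xi$.

After halting, let the machine pay a fixed $\epsilon=\pm1$ at every step. All these runs obey our restrictions on the registers, and (6) becomes

$$
\Lambda(x)=2\xi^r-4\xi^{r-1}x+\epsilon\,\delta_\nu .\tag{8}
$$

Here $\delta_\nu$ does not depend on $x$ in this interval. It is positive if the counter machine halts on $\nu$, and zero otherwise.

*Proof of Theorem 2.* The algebraic integers of $\mathbb K$ are dense in $\mathbb R$, so we can choose $\theta\in(0,1/3)$ among them. Take $\epsilon=-1$ and $x=\xi$. With $f$ from Lemma 2, let $T=V_0\circ f$ on non-defects. On defects, let $T$ be a fixed integer $M\ge4\sup_kB_k$.

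Lemma 2(i) gives $\lambda\le\Lambda$. Inequality (4) gives $\lambda\ge3^{-k}\min V_k$ for every $k$. Hence $\lambda=\Lambda=-2\xi^r-\delta_\nu$. After adding $2\xi^r$ to $T$, we have $\lambda\ge0$ exactly when the machine does not halt. The set $S$ does not depend on $\nu$, so Lemma 1 gives a fixed $m$.

For the last assertion, use instead a program that never halts and pays $-1$ at steps $\tau_1<\tau_2<\cdots$, idling so that $\tau_k\ge k!$. Up to an element of $\mathbb K$, we get $\lambda=-\sum_k\gamma^{-r(\tau_k+1)}$.

If this sum were algebraic, Liouville's inequality would bound its nonzero distance from the $k$-th partial sum below by $C^{-\tau_k}$, for a constant $C$. That distance is $O(\gamma^{-r\tau_{k+1}})$. So $\tau_{k+1}=O(\tau_k)$, contradicting $\tau_k\ge k!$. Take $m$ large enough for both programs. ∎

***Undecidability of nonlocality*** — We now return to rational data. Every rational inequality can be optimized exactly, but membership of a rational point in $\mathcal L_m$ cannot be decided.

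**Theorem 3.** *There are a fixed $m$ and a computable sequence of rational vectors $\mathbf p_\nu$ with the following properties.*

*(i) Each $\mathbf p_\nu$ is the limit, as $n\to\infty$, of the correlators of quantum strategies on $G_n$ that use shared randomness and two Bell pairs per triangle.*

*(ii) $\mathbf p_\nu\notin\mathcal L_m$ if and only if the counter machine halts on $\nu$.*

Nonlocality of a rational point can always be confirmed, by searching for a violated rational inequality with the help of (3). The nonlocality problem is therefore equivalent to the halting problem.

*Proof.* We first reduce halting to a question about two frequencies. We then express all correlators through these frequencies, and give a quantum strategy that attains them in every case.

*Step 1: two frequencies.* Use the construction above with $\theta=1$, $r=2$ and $\epsilon=1$, so that $\gamma$ is an integer. On $Q_0$ we have $V_0=u+xv$, where $u$ and $v$ do not depend on $\nu$. The numbers $\gamma^2(1+u(q))$ and $1+v(q)$ are nonnegative integers, at most $2\gamma^2$ and 2 respectively.

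Fix $J$ with $3^{J-3}\ge2\gamma^2+2$. Introduce three *marks* $0,1,2$, with costs $0,\gamma^{-2},x$, as the only states live at level 0. Below each former state $q\in Q_0$, attach a fixed tree of rules of depth $J$ with fresh intermediate states. Give it $\gamma^2(1+u(q))$ leaves marked 1, $1+v(q)$ leaves marked 2, and mark 0 elsewhere. Place nonzero marks only at the address 123 within a level-3 cell, meaning child 3 of child 2 of child 1.

The new recursion has $V_J=1+x+u+xv$ and then proceeds as before. By (8), its growth rate for $x$ near $\xi$ is

$$
\tilde\Lambda(x)=\gamma^{-2}\varphi_1+x\varphi_2+3^{-J}\delta_\nu,\tag{9}
$$

where

$$
\varphi_1=3^{-J}\gamma^2(1+2\xi^2),\qquad\varphi_2=3^{-J}(1-4\xi).
$$

These are positive rational numbers, computable from $\nu$, with $27(\varphi_1+\varphi_2)\le1$.

Suppose that the machine does not halt. Take derivations on $G_n$ that are optimal for $x=\xi$, and let $(\varphi_1',\varphi_2')$ be a limit point of their frequencies of marks 1 and 2. Then $\gamma^{-2}\varphi'_1+x\varphi_2'\ge\tilde\Lambda(x)$ near $\xi$, with equality at $\xi$. Both sides are affine in $x$, so they coincide. Thus the frequencies converge to $(\varphi_1,\varphi_2)$.

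Suppose that the machine halts. Then there are no random labelings whose expected defect density tends to zero while the expected frequencies of $f=1$ and $f=2$ tend to $\varphi_1$ and $\varphi_2$. Otherwise, taking expectations in (4) and letting first $n$ and then $k$ grow would give $\gamma^{-2}\varphi_1+\xi\varphi_2\ge\tilde\Lambda(\xi)$. This contradicts (9).

*Step 2: hiding the labels.* The other statistics of a labeling depend on the whole computation. We hide them with the "multiparty computation in the head" method of Ishai et al. [14]. Related zero-knowledge ideas have been used for nonlocal games [15].

We use the following case of the theorem of Ben-Or, Goldwasser and Wigderson [16]. Every function of six inputs from finite sets has a six-player protocol, with finite uniform random tapes, in which all players always output the correct value. The joint law of the *views* of any two players depends only on their own inputs and on that value. A view consists of a player's input, tape and received messages.

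Two views are *consistent* if the messages that each records from the other are those that the other prescribes. Six pairwise consistent views come from a single run of the protocol [14].

Identify the label set $S$ with a cyclic group. Attach to each vertex six *shares* in $S$, whose sum is its label. Attach to each triangle a mark $y$, six views, and six *lines* $L_1,\dots,L_6\in\{0,1\}^3$, which stand for the rows and columns of a $3\times3$ array.

Player $e$ receives the $e$-th shares of the three corners, the mark $y$, and a bit $b_e$. The function outputs "accept" exactly when $\sum_eb_e$ is odd or $f(t)$ equals the mark given to player 1. We impose the following constraints:

- Each row and each column agree on their common entry.
- The input in view $e$ matches the shares and the mark, and its bit $b_e$ is the parity of $L_e$.
- The views are pairwise consistent, and each of them accepts.

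Each individual constraint involves at most two variables. Encode every variable by the indicator bits of its values. Let $\Pi_0$ be the sum of $(\sum\text{indicators}-1)^2$ over all variables, plus the indicators of forbidden values and the products for forbidden pairs. Its Bell form $\Pi$ fixes $m$, independently of $\nu$.

In a deterministic strategy, decode each label from the party's own bits, arbitrarily if they are not indicators. On a triangle with $\Pi=0$, the sum $\sum_eb_e$ counts every entry of the array twice and is even. Acceptance then forces $f(t)=y$.

*Step 3: two strategies.* In both strategies, unused banks output 0.

The *classical strategy* starts from a derivation and its labeling from Lemma 2(i). It takes $y$ from the derivation and splits each label into uniformly random shares. For each triangle, it takes the lines of an independent uniform array $X$ and runs the protocol. The protocol accepts on all but $O(2^n)$ triangles.

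The *quantum strategy* gives every vertex the label zero, again with uniformly random shares. Independently in each level-3 cell, it puts mark $a\in\{1,2\}$ at address 123 with probability $27\varphi_a$. All other marks are 0.

Corners 1 and 2 of every triangle share two Bell pairs, on which they use the Mermin–Peres square [17]. Either party can measure any line $e$ and obtain three bits $Z_e$. Their parity is a constant $\chi_e$, and $\sum_e\chi_e$ is odd. An entry measured by both parties has the same value for both.

When asked for an indicator of $L_e$, a party measures line $e$ and answers according to $L_e=X_e+Z_e \bmod 2$, where $X$ is a shared uniform array. The parity of $L_e$ is $b_e=\operatorname{parity}(X_e)+\chi_e \bmod 2$, which is known without measuring. So the views can be prepared from shared randomness. They always accept, because $\sum_eb_e$ is odd.

Every constraint and every comparison of copies holds with certainty, and the indicators of each variable describe a single measurement. Hence $\langle\Pi\rangle=0$ on every triangle.

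*Step 4: comparing the correlators.* A correlator reveals at most two variables, so it involves at most two player indices $e,e'$. Fix the marks. In both strategies, the shares with these indices are independent and uniform.

In each triangle, the requested lines and the bits $b_e,b_{e'}$ are distributed as for a uniform array. To see this in the quantum case, imagine that both lines are measured, one by each party. An unrequested measurement does not alter the other outcomes. The pair $(X_e+Z_e,X_{e'}+Z_{e'})$ is then uniform subject to agreement on common entries, and its parities are $b_e,b_{e'}$.

Given these data, privacy fixes the law of the views $e,e'$ in every accepting triangle, independently for different triangles.

It follows that, apart from $O(2^n)$ triangles, the correlators on $t$ are given by one rational-valued function for both strategies. It depends only on the marks of $t$ and its three neighbors, and on the *shape* of $t$, meaning its index and the types of its corners. If $t$ has index $i$, only the type of corner $i$ is free. So there are six shapes, and by symmetry each has limiting frequency $1/6$.

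The triangle 123 and its neighbors 121, 122 and 132 contain no corner of their level-3 cell. Their shapes are therefore fixed, and no triangle is affected by two nonzero marks. Each mark $a\in\{1,2\}$ thus shifts the summed correlators by a fixed rational vector $\mathbf p^{(a)}$. Let $\mathbf p^{(0)}$ be the rational limit obtained when all marks are 0. Either strategy, with limiting mark frequencies $\varphi_1,\varphi_2$, converges to

$$
\mathbf p_\nu=\mathbf p^{(0)}+\varphi_1\mathbf p^{(1)}+\varphi_2\mathbf p^{(2)} .
$$

The quantum strategy always has these frequencies, which proves (i). If the machine does not halt, Step 1 provides classical strategies with these frequencies, so $\mathbf p_\nu\in\mathcal L_m$.

Conversely, suppose that the correlators of LHVMs on $G_n$ converge to $\mathbf p_\nu$. The averages of $\Pi$ and of the mark indicators are affine functions of $\mathbf p$. They therefore tend to their quantum values $0,\varphi_1,\varphi_2$. Since $\Pi$ is a nonnegative integer on deterministic strategies, the expected fraction of triangles with $\Pi\neq0$ tends to zero. By Step 2, the decoded labelings have vanishing defect density and frequencies $\varphi_1,\varphi_2$. By Step 1, the machine does not halt. ∎

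***Discussion*** — Tropical renormalization reaches the thermodynamic limit on the Sierpiński gasket. It gives the exact classical bound of every rational homogeneous nearest-neighbor inequality. For arbitrary real coefficients, it gives the bound within $\varepsilon$ after $O(\log(W/\varepsilon))$ contractions of cost $O(|S|^6)$ each.

The other conclusions known for chains fail, although no contraction involves more than six indices. The local set is not a polytope, the bound need not lie in the field of the coefficients, and nonlocality of quantum correlations is undecidable. An efficient contraction order at every finite size therefore does not make the infinite system decidable.

Theorems 2 and 3 concern exact questions. The nonlocal points $\mathbf p_\nu$ can lie extremely close to $\mathcal L_m$, and any fixed margin of violation remains detectable by (2). The number of inputs in our construction is large, and we have not tried to reduce it. It remains open whether two dichotomic inputs already suffice, and what happens on hyperbolic tilings.

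**References**

[1] J. Tura, G. De las Cuevas, R. Augusiak, M. Lewenstein, A. Acín and J. I. Cirac, Phys. Rev. X **7**, 021005 (2017).

[2] M. Hu and J. Tura, *Tropical contraction of tensor networks as a Bell inequality optimization toolset*, arXiv:2208.02798.

[3] Z. Wang, S. Singh and M. Navascués, Phys. Rev. Lett. **118**, 230401 (2017).

[4] M. Hu, E. Vallée, T. Seynnaeve, P. Emonts, F. Mohammadi and J. Tura, *Characterizing translation-invariant Bell inequalities using tropical algebra and graph polytopes*, arXiv:2407.08783.

[5] Z. Wang and M. Navascués, *Two dimensional translation-invariant probability distributions: approximations, characterizations and no-go theorems*, arXiv:1703.05640.

[6] J. D. Watson, E. Onorati and T. S. Cubitt, *Uncomputably complex renormalisation group flows*, arXiv:2102.05145.

[7] Y. Gefen, B. B. Mandelbrot and A. Aharony, Phys. Rev. Lett. **45**, 855 (1980).

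[8] L. Bartholdi, *Monadic second-order logic and the domino problem on self-similar graphs*, arXiv:2011.02735; see also S. Barbieri and M. Sablik, *The domino problem for self-similar structures*, CiE 2016.

[9] H. Fu, C. A. Miller and W. Slofstra, *The membership problem for constant-sized quantum correlations is undecidable*, arXiv:2101.11087.

[10] S. Mozes, J. Analyse Math. **53**, 139 (1989).

[11] P. Jančar and Z. Sawa, Inf. Process. Lett. **104**, 164 (2007).

[12] P. Koiran, M. Cosnard and M. Garzon, Theor. Comput. Sci. **132**, 113 (1994).

[13] M. Minsky, *Computation: Finite and Infinite Machines* (Prentice-Hall, 1967).

[14] Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, *Zero-knowledge from secure multiparty computation*, STOC 2007.

[15] K. Mastel and W. Slofstra, *Two prover perfect zero knowledge for MIP\**, arXiv:2404.00926.

[16] M. Ben-Or, S. Goldwasser and A. Wigderson, *Completeness theorems for non-cryptographic fault-tolerant distributed computation*, STOC 1988.

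[17] N. D. Mermin, Phys. Rev. Lett. **65**, 3373 (1990); A. Peres, Phys. Lett. A **151**, 107 (1990); P. K. Aravind, Found. Phys. Lett. **15**, 397 (2002).
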